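# Synchronization of Chaotic Cellular Automata beyond Directed Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the synchronization transition of stochastically coupled cellular automata need not be in the directed percolation (DP) universality class. We construct deterministic one-dimensional rules $F_1,F_2,\dots$ which are chaotic, contain no frozen randomness, and have a common threshold. The transition of $F_1$ maps exactly onto site-bond DP, but the exponents $\delta_k$ and $\beta_k$ of $F_k$ tend to zero geometrically with $k$. If DP obeys its usual finite-size scaling, they are exactly $\delta/z^{k-1}$ and $\beta/z^{k-1}$. A variant of the construction gives infinitely many different positive decay exponents without any scaling assumption.

Two copies of a chaotic system fall into step when they are coupled strongly enough [1]. In an extended system the onset of synchrony is a nonequilibrium phase transition, and one can ask for its universality class.

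For cellular automata (CA) this question was raised by Morelli and Zanette [2]. Two replicas $x^t$ and $x'^t$ start from independent, uniformly random configurations on $\mathbb Z$. In each time step both are updated with the same deterministic rule. Then each site, independently with probability $p$, is made equal in the two replicas by copying one of its two values onto the other. The order parameter is $\rho(t)=P(x^t_0\ne x'^t_0)$. One expects $\rho(t)\sim t^{-\delta}$ at the threshold $p_c$, and $\rho(\infty)\sim(p_c-p)^\beta$ below it.

Grassberger [3] found DP behavior numerically for rules 18, 90 and 22. He argued that this is the generic outcome, under the conditions proposed earlier for damage spreading [4]. Damage must be able to heal, there must be no frozen randomness, and the transition must not coincide with another one which gives long-range correlations to the healed state.

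Later work showed that the picture is more complicated for real-valued systems [5], while for CA it supported DP [6]. Exact mappings onto DP are known when the rule is redrawn at random at every point of space-time [7]. For such rules Nahum and Roy [8] recently found new exponents for three or more replicas, but the two-replica problem remains DP. We know of no proof for a deterministic chaotic rule, either of DP behavior or of its failure. In the present paper we give examples of both.

Our rules are additive, i.e. linear over a finite field. We write $\rho_k$ for the order parameter of the $k$-th rule, and define at its threshold
$$\delta_k=\limsup_{t\to\infty}\frac{-\ln\rho_k(t)}{\ln t}.$$
Positive constants $c,C$ may depend on $k$ and may change from line to line.

**Theorem 1.** *There are additive CA $F_1,F_2,\dots$, and numbers $p_c\in(1/2,4/5]$ and $\kappa\in(0,1)$ independent of $k$, with the following properties.*

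*(a) The uncoupled rule $F_k$ reaches its stationary state in one step. In this state every nonzero finite perturbation spreads linearly in time. Any two local observables are independent once their time separation is large enough, whatever their spatial separation.*

*(b) For $p\ge1/2$, $\rho_1(t+1)$ equals the survival probability of a site-bond DP process up to constant factors. For every $k$, $\rho_k(t)$ decays exponentially when $p>p_c$.*

*(c) For $k\ge2$ one has $\delta_k\le(1-\kappa)\delta_{k-1}$. For all $k$,*
$$\rho_k(t)\ge c\,t^{-(1-\kappa)^k}\quad\text{at }p=p_c,\tag{1}$$
$$\liminf_{t\to\infty}\rho_k(t)\ge c\,(p_c-p)^{(1-\kappa)^{k-1}/\kappa}\quad\text{for }\tfrac12\le p<p_c.\tag{2}$$

For bond DP on the square lattice, $\delta$ is rigorously known to be positive [9]. Hence $F_k$ is not in the DP class for large $k$, and already $F_1$ and $F_2$ cannot both be in it. No scaling assumption enters this conclusion. Theorem 2 below gives the exact exponents under such an assumption, and Theorem 3 gives two-sided power laws without it for a second family.

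The mechanism is simple. The rule $F_k$ contains $k$ copies of one DP process, which move with different velocities and are coupled in one direction. A cluster which lives for a time $L$ on one level sweeps over an interval of length proportional to $L$ on the next. Such an interval survives for the much longer time $L^z$, where $z$ is the dynamic exponent.

Unidirectionally coupled DP was introduced by Täuber, Howard and Hinrichsen [10]. They tuned the critical points of all levels to coincide, and obtained reduced exponents from field theory and simulations (see [11] for a dissenting analysis). We take the hierarchy from them. What we add is the relative motion, the realization by a deterministic rule with no tuning, and the proofs.

Let us first define the percolation problem. Fix $w\ge2$. The graph $G_k$ has vertices $(y,a,t)$, with position $y\in\mathbb Z$, level $a\in\{1,\dots,k\}$ and time $t$. There is a bond from $(y,a,t)$ to $(y+j,a',t+1)$ whenever $(a,a',j)$ belongs to
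$$E_k=\{(a,a',j):\ 1\le a\le a'\le k,\ \ w(a-1)\le j<wa'\}.\tag{3}$$
Each level is a sheared copy of the first one. More generally, the levels $a,\dots,k$ form a sheared copy of $G_{k-a+1}$.

Until Theorem 3 we take $w=5$, and we open vertices with probability $1/2$ and bonds with probability $b$, all independently. A path is open if all its bonds, and all its vertices except possibly the first, are open. Let $\Theta_k(t)$ be the probability of an open path of length $t$ from $(0,1,0)$ in $G_k$. Let $S(L,t)$ be the probability of an open path of length $t$ in $G_1$ from a given interval of $\lceil L\rceil$ sites. We allow $t=\infty$.

The threshold $b_c$ of $G_1$ satisfies $2/5\le b_c<1$. The lower bound follows by counting paths. For the upper bound, go to the frame where the steps are $-2,\dots,2$. Call a pair $\{y,y+1\}$ with $y\equiv t \pmod 2$ good if it contains an open vertex and the eight bonds entering it from the two preceding pairs are open. Pairs are good independently with probability $\frac34b^8$. For $b$ near 1 this exceeds the bound $0.7491$ on the threshold of oriented site percolation [12].

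We now construct the CA. The coupling acts on sites, while we need independent noise on bonds. We achieve this by sending every term of a linear recursion through a site of its own.

Consider finitely many fields $\phi_\alpha(y)$ with values in a finite field, and $n$ *channels* $e=0,\dots,n-1$. Channel $e$ has a target $\alpha(e)$ and carries a finite linear form
$$\lambda_e[\phi](y)=\sum_{\alpha,j}\lambda_{e\alpha j}\,\phi_\alpha(y+j).$$
Every $\alpha$ is the target of some channel. The CA has $n$ components $x_e(i)$ per site, and its rule is
$$F(x)_e(i+e)=\sum_{\alpha,j}\lambda_{e\alpha j}\,\Phi_\alpha(i+nj),\qquad \Phi_\alpha(i)=\sum_{e:\,\alpha(e)=\alpha}x_e(i+e).\tag{4}$$

The difference $d^t=x^t-x'^t$ obeys $d^{t+1}(i)=\xi^{t+1}(i)F(d^t)(i)$. Here the $\xi$ are independent, equal to 1 with probability $s=1-p$ and to 0 otherwise. Let $\phi^t_\alpha(y)$ be $\Phi_\alpha(ny)$ computed from $d^t$. Then
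$$\phi^{t+1}_\alpha(y)=\sum_{e:\,\alpha(e)=\alpha}\xi^{t+1}(ny+e)\,\lambda_e[\phi^t](y).\tag{5}$$
The sites $ny+e$ are all different, so every term in (5) has its own independent noise. For the same reason the $\phi^0_\alpha(y)$ are independent and uniform. By translation invariance,
$$s\max_eP(\lambda_e[\phi^t](0)\ne0)\le\rho(t+1)\le ns\max_eP(\lambda_e[\phi^t](0)\ne0).\tag{6}$$

For $F_k$ we work modulo 2, with one field $\phi_a$ per level. Each $(a,a',j)\in E_k$ gives one channel, with target $a$ and form $\phi_{a'}(y+j)$. Thus $F_2$ has 20 bits per site, and $F_1$ is simply
$$F_1(x)_e(i)=\sum_{e'=0}^4x_{e'}(i+4e+e')\bmod 2,\qquad e=0,\dots,4.$$

Given $\phi^t$, the variables $\phi^{t+1}_a(y)$ are independent. If $N$ of the inputs of one of them equal 1, it equals 1 with probability $\frac12[1-(1-2s)^N]$. For $p\ge1/2$ put $b=2s$. This expression is then the probability that a vertex is open and at least one of $N$ bonds is open, as in the site-bond form of the Domany–Kinzel automaton [13].

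So $\phi^t$ has the same law as the indicator of being an open vertex with an open path of length $t$, when the time of $G_k$ is read backwards. In particular $P(\phi_a^t(y)=1)=\frac12\Theta_{k-a+1}(t)$. Since $\Theta_k$ increases with $k$, eq. (6) gives
$$\tfrac12 s\,\Theta_k(t)\le\rho_k(t+1)\le\tfrac12 ns\,\Theta_k(t).\tag{7}$$
We put $p_c=1-b_c/2$.

Part (a) of Theorem 1 can be read off from (4). The map $x\mapsto\Phi$ is onto, and $F_k(x)$ consists of copies of all the values of $\Phi$. On its image, $F_k$ is therefore locally conjugate to $n$ interleaved copies of
$$\phi_a(y)\ \mapsto\ \sum_{j=5a-5}^{5a-1}\phi_a(y+j)+(\text{terms from levels above }a).$$
This map is onto, as one sees by solving for the levels from the top down. Hence it preserves the uniform measure.

A finite perturbation evolves autonomously on the highest level where it is nonzero, and its support there lengthens by 4 in each step. Likewise, express a nonzero local linear form of $\phi^t$ in terms of $\phi^0$. On the lowest level which it involves, its support has diameter at least $4t$. For large $t$, no nonzero form in a window of given size at time $t$ can thus equal a form in a window of given size at time 0. Under the uniform measure this means that the two windows are independent.

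The rest of Theorem 1 follows from two lemmas. The first describes the sweeping. It holds for every $w$ and every density of open vertices.

**Lemma 1.** *Let $k\ge2$. For integers $L\ge1$ and $L\le t\le\infty$,*
$$\Theta_k(t)\ge b\,\Theta_{k-1}(L)\,S(L,t).\tag{8}$$
*If $\Lambda\le t/2$ is a power of two, then*
$$\Theta_k(t)\le\Theta_{k-1}(\Lambda)+\sum_{L=1,2,4,\dots,\Lambda}\Theta_{k-1}(\lfloor L/2\rfloor)\,S(wkL,\lfloor t/2\rfloor).\tag{9}$$

*Proof.* Suppose there is an open path $\gamma$ of length $L$ from $(0,1,0)$ in $G_{k-1}$, and an open path $\gamma'$ of length $t$ on level $k$ starting at time 0 in $(-L,0]$. These events are independent. Choose both paths without looking at the bonds which enter level $k$ from below.

Every step of $\gamma'$ exceeds every step of $\gamma$ by at least 1, so $\gamma'(L)>\gamma(L)$. Hence there is a time $u<L$ with $\gamma'(u)\le\gamma(u)$ and $\gamma'(u+1)>\gamma(u+1)$. If $\gamma$ is on level $a$ at time $u$, then $j=\gamma'(u+1)-\gamma(u)$ satisfies
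$$w(a-1)\le\gamma(u+1)-\gamma(u)<j\le\gamma'(u+1)-\gamma'(u)<wk .$$
By (3), a bond leads from $\gamma$ at time $u$ to $\gamma'$ at time $u+1$. It is open with conditional probability $b$, which proves (8).

For (9), let $\zeta$ be the maximal length of an open path from $(0,1,0)$ in $G_{k-1}$. The event $\zeta\ge\Lambda$ gives the first term. If $\lfloor L/2\rfloor\le\zeta<L$, any open path of length $t$ lies on level $k$ from time $L$ on, and at time $L$ it is in $[0,wkL)$. Survival of this interval on level $k$ is independent of $\zeta$. ∎

Since $S(L,t)\le L\Theta_1(t)$ for integer $L$, eq. (9) implies
$$\Theta_k(t)\le\Theta_{k-1}(\Lambda)+2wk\Lambda\,\Theta_1(\lfloor t/2\rfloor).\tag{10}$$

The second lemma says that an interval much shorter than $t$ is enough to survive for a time $t$.

**Lemma 2.** *For $w=5$ and vertex density $1/2$ there are $\kappa\in(0,1)$ and $C$ such that:*

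*(a) $\Theta_1(t)$ decays exponentially for $b<b_c$;*

*(b) $S(Ct^{1-\kappa},t)\ge1/2$ for $b\ge b_c$ and $t\ge1$;*

*(c) $S(C\epsilon^{-1/\kappa},\infty)\ge1/2$ for $b=b_c+\epsilon>b_c$.*

Let us see how Theorem 1 follows. For $b<b_c$, use (10) with $t/4<\Lambda\le t/2$. By induction every $\Theta_k$ decays exponentially.

At $b_c$, take $L=\lceil Ct^{1-\kappa}\rceil$, which is less than $t$ for large $t$. Then $\Theta_1(t)\ge1/(2L)$, and (8) gives
$$\Theta_k(t)\ge\tfrac12 b\,\Theta_{k-1}(\lceil Ct^{1-\kappa}\rceil).\tag{11}$$
Together with (7), this proves (1) and $\delta_k\le(1-\kappa)\delta_{k-1}$.

At $b_c+\epsilon$, take $t=\infty$ and $L=\lceil C\epsilon^{-1/\kappa}\rceil$. Bound $\Theta_{k-1}(L)$ from below by its value at $b_c$. Then (8) gives $\Theta_k(\infty)\ge cL^{-(1-\kappa)^{k-1}}$, and the same bound holds for $k=1$ because $\Theta_1(\infty)\ge1/(2L)$. This is (2).

The two bounds of Lemma 1 match if the single process $G_1$ has the scaling expected of DP. Write $\epsilon=b-b_c\ge0$ and $\tau=\min(t,\epsilon^{-\nu_\parallel})$. The assumption is that, for some positive $\delta$, $z$ and $\nu_\parallel$,
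$$S(L,t)=\tau^{o(1)}\min(1,L^z/\tau)^{\delta}\quad\text{as }\tau\to\infty,\text{ uniformly in }L\ge1 .\tag{12}$$
This is standard, but it has not been proved.

**Theorem 2.** *If (12) holds, then $\Theta_k(t)=\tau^{-\delta/z^{k-1}+o(1)}$. With $\beta=\delta\nu_\parallel$, the exponents of $F_k$ are therefore*
$$\delta_k=\delta/z^{k-1},\qquad\beta_k=\beta/z^{k-1}.\tag{13}$$

*Proof.* Lemma 2(b) forces $z>1$. The case $k=1$ is (12) with $L=1$. Assume the claim for $k-1$. Then $\Theta_{k-1}(L)=L^{-\delta_{k-1}}\tau^{o(1)}$ uniformly for $1\le L\le\tau$.

Let $\Lambda$ be the largest power of two not exceeding $\tau^{1/z}$. Eq. (8) with $L=\Lambda$ gives $\Theta_k(t)\ge\Lambda^{-\delta_{k-1}}\tau^{o(1)}$. In (9), the $O(\ln\tau)$ terms of the sum are at most $L^{z\delta-\delta_{k-1}}\tau^{-\delta+o(1)}$. Since $z\delta>\delta_{k-1}$, this bound is largest at $L=\Lambda$, where it is again $\Lambda^{-\delta_{k-1}}\tau^{o(1)}$. The first term of (9) has the same size. ∎

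With the series estimates $\delta=0.1595$, $\beta=0.2765$ and $z=1.5807$ [14], eq. (13) gives $(\delta_2,\beta_2)=(0.101,\,0.175)$ and $(\delta_3,\beta_3)=(0.064,\,0.111)$.

We now prove Lemma 2. For the planar square lattice, a bound like (b) is due to Duminil-Copin, Tassion and Teixeira [9]. Our lattice is not planar, since paths can cross without meeting, so we give a direct argument. The edge process, its strict monotonicity and the use of tilted tubes follow Durrett [15]. Gluing along extremal paths is in the spirit of [16]. We work in the symmetric frame, with steps $-2,\dots,2$, and assume $b>0$.

*Step 1: the edge.* Let $r_t$ be the rightmost point reached at time $t$ from $(-\infty,0]$ at time 0. We have $r_t\le2t$. Also $r_t$ is integrable, because the straight vertical paths are open independently. Put
$$m_t=\max_{0\le u\le t}r_u,\qquad h(t)=E\,m_t.$$
Then $h$ is nondecreasing and $b\le h(t)\le2t$.

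Refilling the half-line to the left of the edge can only help. Doing this at multiples of $t$ gives
$$m_{it}\le X_1+\dots+X_i\quad\text{for all }i,\tag{14}$$
where the $X_i$ are independent copies of $m_t$. In the same way, $r_{it}$ is bounded by a sum of $i$ independent copies of $r_t$.

Refilling when the edge first reaches $x$ gives $P(m_t\ge x+x'+2)\le P(m_t\ge x)P(m_t\ge x')$ for $x,x'\ge0$. With Markov's inequality this yields $P(m_t\ge i(2h(t)+2))\le2^{-i}$. Hence
$$E\,m_t^2\le Ch(t)^2\quad\text{for }b\ge2/5,\tag{15}$$
with an absolute constant $C$.

If $E\,r_t<0$ for some $t$, then $E\,e^{\theta r_t}<1$ for small $\theta>0$. By reflection $\Theta_1(it)\le2P(r_{it}\ge0)$, and this decays exponentially in $i$. Thus $E\,r_t\ge0$ for all $t$ when $b>b_c$. By dominated convergence in the monotone coupling, this holds at $b_c$ too.

Finally,
$$E_{b'}r_t-E_b\,r_t\ge\tfrac12(b'-b)\,t\qquad\text{for }b'>b.\tag{16}$$
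To see this, raise the bond density in one time layer after another. In layer $u$ the occupied set can only grow. With probability $(b'-b)/2$ it gains the site $y=r_{u-1}+2$, which lies to the right of the whole old set. The final edge of a union is the maximum of the final edges. So adding $y$ to the old set raises the expected final edge at least as much as adding it to $(-\infty,y-1]$. The latter gain is 1, by translation invariance.

*Step 2: nearly linear growth gives a narrow tube.* For every $\eta>0$ there are arbitrarily large $K$, divisible by 16, with the following property. Suppose $b\ge2/5$ and
$$h(Kt)\ge(K-1)h(t).\tag{17}$$
Put $T=Kt$, $H=Kh(t)$ and $v=H/T$. Then with probability greater than $1-\eta$ there is an open path $\gamma$ with
$$|\gamma(u)-vu|\le\eta H\quad\text{for }0\le u\le T/2.\tag{18}$$

To prove this, take an integer $N\ge\max(8,9/\eta)$, let $K$ be a multiple of $16N$, and put $\Delta=H/N\ge h(t)$. By (15) and Kolmogorov's inequality, the first $K$ partial sums in (14) all lie within $\Delta$ of their means, except with probability $CN^2/K$. In that case
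$$m_u\le vu+2\Delta\quad\text{for all }u\le T.\tag{19}$$

By (17), the nonnegative variable $X_1+\dots+X_K-m_T$ has mean at most $h(t)$. It exceeds $\Delta$ with probability at most $N/K$. Outside both exceptional events, $m_T\ge H-2\Delta$. So some open path $\gamma$ from $(-\infty,0]$ has $\gamma(u_*)\ge H-2\Delta$ at a time $u_*\le T$. Eq. (19) gives $\gamma(u)\le vu+2\Delta$ for $u\le u_*$, and hence also $u_*\ge T/2$.

For the lower bound put $u_i=iT/N$ and $y_i=vu_i-5\Delta$, for $0\le i<N$. Require the analogue of (19) for paths starting at time $u_i$ in $(-\infty,y_i]$, and its mirror image for paths starting in $[y_i,\infty)$.

If $u_i\le u_*$ and $\gamma(u_i)\le y_i$, the first requirement gives $\gamma(u_*)\le vu_*-3\Delta<H-2\Delta$, which is false. So $\gamma(u_i)>y_i$. For $u_i\le u\le\min(u_i+T/N,u_*)$, the second requirement now gives
$$\gamma(u)\ge y_i-v(u-u_i)-2\Delta\ge vu-9\Delta .$$
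The total exceptional probability is $O(N^3/K)$, which is less than $\eta$ for large $K$.

*Step 3: narrow tubes give survival.* There is an $\eta>0$ with the following property. Let $b\ge1/3$, let $T$ be a multiple of 16, and let $1/\eta\le H\le2T$ and $v=H/T$. If (18) has probability greater than $1-\eta$, then $S(T,\infty)\ge1/2$.

Put $T_0=T/8$ and $D=H/8$. Fix an integer $M$ and take $\eta<1/(128M)$. For integers $i,l$ and $\sigma=\pm1$, the *bundle* $(i,l,\sigma)$ consists of the $M$ disjoint tubes
$$\Big|\,y-iD-\sigma v(u-lT_0)-\frac{qD}{4M}\Big|\le2\eta H,\qquad (l-\tfrac12)T_0\le u\le(l+\tfrac52)T_0,$$
with $q=1,\dots,M$. Each contains a lattice translate of an initial part of the tube (18), or of its mirror image. So each is traversed by an open path with probability greater than $1-\eta$.

In each traversed tube select one such path. Take the lexicographically leftmost one if $\sigma=-1$ and the rightmost one if $\sigma=+1$, comparing positions in order of increasing time.

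The two *successors* of $(i,l,\sigma)$ are the bundles $(i+\sigma d,l+d,-\sigma)$ with $d=1,2$. During the time window $|u-(l+d)T_0|\le T_0/2$, every tube of the successor passes from one side of every tube of $(i,l,\sigma)$ to the other. Indeed, at the two ends of the window the axes are at least $3D/4$ apart, in opposite orders, while the tubes have width less than $D/4$.

Let $\gamma$ be the selected path of one tube, and $\gamma_1,\dots,\gamma_M$ those of one successor. A *switch* is an open bond from $\gamma(u)$ to some $\gamma_q(u+1)$ within the window. We claim that
$$P(\text{all these paths exist, but there is no switch})\le(1-b)^M.\tag{20}$$

By symmetry take $\sigma=-1$, so that the $\gamma_q$ pass from left to right. Fix a possible value $g$ of $\gamma$. Let $B$ be the set of bonds within the window which lead from $g(u)$ to a point to the right of $g(u+1)$.

The event $\gamma=g$ does not depend on the bonds in $B$. To see this, suppose that $g$ is open and that an open path in the tube, lexicographically to the left of $g$, uses a bond of $B$ for the first time at time $u$. It must have differed from $g$ before time $u$. Following it up to time $u$ and $g$ afterwards gives an open path which is still to the left of $g$ and avoids $B$.

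Now condition on $\gamma=g$ and on all states outside $B$. Let $\gamma_q^0$ be the paths which are selected when all bonds of $B$ are closed. If there is no switch, then $\gamma_q$ uses no bond of $B$, so $\gamma_q=\gamma_q^0$. At some time $u$ in the window, $\gamma^0_q(u)\le g(u)$ and $\gamma^0_q(u+1)>g(u+1)$. Then
$$g(u)-2\le g(u+1)<\gamma_q^0(u+1)\le g(u)+2,$$
so a bond of $B$ joins $g(u)$ to $\gamma^0_q(u+1)$. These $M$ bonds are distinct because the tubes are disjoint. They are determined by the conditioning, and all of them must be closed. This proves (20).

Call a bundle *good* if its tubes and those of its two successors are all traversed, and each of its selected paths has a switch to each successor. This fails with probability at most $3M\eta+2M(2/3)^M$. We make this small by choosing first $M$ and then $\eta$.

Declare the site $(i,l)$, with $i+l$ even, open if the three bundles
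$$(i,3l,+),\qquad(i+1,3l+1,-),\qquad(i+2,3l+2,-)$$
are good. One can then pass from any selected path of the first bundle to a selected path of each of the bundles $(i\pm1,3l+3,+)$. The successive windows come in the right order, so the pieces join to an open path.

These sites form an oriented square lattice, and their range of dependence is bounded by an absolute constant. When the failure probability is small, they dominate independent site percolation with density close to 1 [17]. The origin then starts an infinite path with probability at least $1/2$. The corresponding path in $G_1$ starts in a fixed interval of fewer than $T$ sites, as claimed.

*Step 4: conclusion.* Fix $\eta$ from Step 3 and $K\ge5/(2\eta)$ from Step 2, so that $H\ge1/\eta$. If (17) holds for some $b\ge2/5$ and some $t$, then $S(Kt,\infty)\ge1/2$. The probability of (18) is a polynomial in $b$, so Step 3 also applies at slightly smaller $b$. Hence (17) implies $b>b_c$.

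At $b_c$ we thus have $h(Kt)<(K-1)h(t)$ for all $t$. Define $\kappa$ by $K^{1-\kappa}=K-1$. Then $h(t)\le2Kt^{1-\kappa}$ at $b_c$. For $b<b_c$, eq. (16) now gives $E_b\,r_t<0$ for large $t$, and part (a) follows from Step 1.

For part (b) it suffices to take $b=b_c$. Write $h=h(t)$. Since $E\,r_t\ge0$, the negative part of $r_t$ has mean at most $h$, so $P(r_t\le-4h)\le1/4$. A path from $(-\infty,-\lceil8h\rceil]$ gets beyond $-4h$ by time $t$ with probability at most $P(m_t\ge4h)\le1/4$. With probability at least $1/2$, the path which reaches $r_t$ therefore starts in $(-\lceil8h\rceil,0]$. This proves (b).

For part (c), take $b=b_c+\epsilon$. As long as (17) fails for $t=1,K,\dots,K^{i-1}$, we have from (16)
$$\tfrac12\epsilon K^i\le h(K^i)\le2K^{i(1-\kappa)} .$$
So (17) holds for some $t=K^i\le(4/\epsilon)^{1/\kappa}$, which proves (c). Lemma 2 and Theorem 1 are now established. ∎

Theorem 1 bounds the exponents from above only, and leaves open whether they are positive. Let us therefore look at a second family, built on the square lattice itself.

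**Theorem 3.** *There are additive CA $F'_1,F'_2,\dots$, each containing rule 90 as a component, with thresholds $p_k\in(1/2,1)$ as follows. The replicas synchronize exponentially for $p>p_k$, and do not synchronize for $1/2\le p<p_k$. At $p_k$, for all $t\ge1$,*
$$c\,t^{-(1-\kappa')^k}\le\rho_k(t)\le C\,t^{-c_k},$$
*with $c_k>0$ and with $\kappa'\in(0,1)$ independent of $k$. The exponent $\delta_1$ is that of bond DP on the square lattice, and $\delta_1>\delta_2>\delta_3>\dots>0$.*

*Proof.* Take $G_k$ with $w=2$ and all vertices open. Then $G_1$ is bond DP on the square lattice, with $b_c<3/4$ [12].

Use (4) over the field $\mathbb F_4$, with one field $\phi_g$ for each bond type $g=(a,a',j)\in E_k$. For every $g$ and every vector $\lambda\in\mathbb F_4^{E_k}$, introduce a channel with target $g$ and form $\sum_{g'}\lambda_{g'}\phi_{g'}(y+j)$. The sum runs over the types $g'$ which leave level $a'$.

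Put $Q=4^{|E_k|}$. If some input of $\phi_g$ is nonzero, its $Q$ forms take each value in $\mathbb F_4$ equally often. A nontrivial additive character of $\mathbb F_4$ equals $-1$ on half of the field. By (5), its conditional expectation at $\phi_g^{t+1}(y)$ is therefore $(1-2s)^{Q/2}$. Averaging over the four characters shows that $\phi_g^{t+1}(y)\ne0$ with probability
$$b=\tfrac34\big[1-(1-2s)^{Q/2}\big],$$
independently for different $g$ and $y$. If all inputs vanish, so does $\phi_g^{t+1}(y)$.

This is exactly bond percolation on $G_k$, except that the last bond of each path is open with probability $3/4\ge b$. The channels include the single variables $\phi_g$ with $g$ leaving level 1. So (6) gives $cs\,\Theta_k(t+1)\le\rho_k(t+1)\le C\,\Theta_k(t)$.

As $s$ goes from 0 to $1/2$, $b$ increases from 0 to $3/4$. We define $p_k$ by $b=b_c$. The rule constructed so far is nilpotent when uncoupled, so we add one bit per site which evolves by rule 90. This changes $\rho_k(t)$ by at most $(2s)^t$.

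Below $b_c$, $\Theta_1$ decays exponentially [15], and by (10) so does $\Theta_k$. Above $b_c$ we have $\Theta_k(\infty)\ge\Theta_1(\infty)>0$.

At $b_c$ we use two results of [9]. First, $\Theta_1(t)\le t^{-c_1}$ for some $c_1>0$. Second, a box of height $t$ and width $Ct^{1-\kappa'}$ is crossed vertically with probability bounded away from zero. The second result replaces Lemma 2(b). It gives (11) with another constant, hence the lower bound on $\rho_k$ and $\delta_k\le(1-\kappa')\delta_{k-1}$. The first result gives the upper bound by induction, if we use (10) with $\Lambda$ of order $t^{c_1/2}$. So all $\delta_k$ are positive, and they decrease strictly. ∎

Thus the synchronization of one-dimensional CA has infinitely many universality classes. The proof of Theorem 2 applies to $F'_k$ without change. The family $F_k$ is the more natural one, since there the chaotic degrees of freedom are themselves the critical ones.

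Let us finally compare with the conditions of [4]. In $F_k$ all interactions have finite range, and every damaged site heals with probability $p$. The difference field is a Markov process with a single absorbing configuration. By Theorem 1(a), the uncoupled automaton has no frozen or traveling randomness, and no long-range pair correlations in time.

One may call the transition multicritical, since $k$ levels become critical together, and multicritical points are set aside in the general DP conjecture recalled in [4]. But the usual reason for setting them aside, that a second parameter must be tuned, does not apply. The only parameter is $p$, and the thresholds coincide because independent noise is invariant under shear. Chaos, locality, healing and the absence of frozen randomness therefore do not determine the universality class.

Our results do not contradict the simulations of [3] for rules 18, 22 and 90, and they say nothing about a rule drawn at random. We have not treated $p<1/2$, where the mapping (7) fails. It would be interesting to test (13) numerically for $F_2$, and to see whether two suitably coupled copies of rule 90 in relative motion show the same exponents.
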